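\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\partial_\theta}

\title{Sharp Averaging on Folded Manifolds of Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Torus canards arise at folds of limit cycles of the fast subsystem, where the classical averaging theorem does not apply. For two fast variables, Vo derived a low-order averaged system at such a fold, with an $\OO(\eps^p)$ error estimate for $\OO(\eps^{-p})$ times, $p\le 1/2$. We prove an averaging theorem for any number of fast and slow variables. On a neighbourhood of the fold that does not shrink with $\eps$, the phase decouples up to a remainder that vanishes to any prescribed order along the entire manifold of limit cycles. For generic analytic systems, and for all analytic systems with at most three fast variables, the remainder is at most $e^{-c/\delta}$ within distance $\delta^2$ of that manifold when $\eps\le\delta^3$. An explicit example shows that this rate is optimal, so exact averaging is impossible. We deduce that transverse canards of the averaged system correspond to maximal torus canards, with an error smaller than any given power of $\eps$ over $\OO(\eps^{-1})$ times, and we construct the primary torus canards of toral folded nodes and saddles. We also prove Vo's conjecture that a non-degenerate toral folded saddle-node of type II unfolds into a torus bifurcation, under a sign condition that we show is necessary.

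\medskip\noindent\textbf{Keywords}\quad Torus canard, averaging, fold of limit cycles, folded singularity, exponentially small remainder, torus bifurcation

\medskip\noindent\textbf{AMS subject classifications}\quad 34C29, 34E17, 34E15, 34C20, 37G15
\end{abstract}

\section{Introduction}

Bursting neurons, calcium oscillators and many other rhythmic systems are modelled by slow/fast equations
\begin{equation}\label{eq:main}
\dot x=f(x,y,\eps),\qquad \dot y=\eps g(x,y,\eps),\qquad x\in\R^n,\quad y\in\R^k,\quad 0<\eps\ll1,
\end{equation}
whose fast subsystem oscillates. If an attracting and a repelling family of fast limit cycles meet at a fold, a solution may cross from the first to the second and follow it for a long time. These \emph{torus canards} were found in a Purkinje cell model \cite{KTK} and then in many other bursters \cite{Burke12}. Roberts, Rubin and Wechselberger \cite{RRW} conjectured that their averages are canards of folded singularities. The averaging theorem of Pontryagin and Rodygin \cite{PR} cannot decide this, because it requires hyperbolic cycles.

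Vo \cite{Vo} extended averaging to the fold for $n=2$. His Theorems 2.1 and 8.2 give the leading Taylor terms of an averaged system, and his Theorem 8.3 states an $\OO(\eps^p)$ error for $\OO(\eps^{-p})$ times, with $p\in\{\frac14,\frac13,\frac12\}$ depending on the singularity. He introduced toral folded singularities, named $n\ge3$ as the principal open problem, and conjectured that a toral folded saddle-node of type II (FSN II) gives rise to a torus bifurcation.

Since then, Rink, Vo and Wechselberger \cite{RVW} have given a coordinate-independent averaging theorem in the normally hyperbolic case. At the fold, Jelbart, Kuehn and Kuntz \cite{JKK} treat jump points when the rotation is itself slow, and torus canards have been analysed in periodically forced planar systems \cite{Burke16,WVK}. The closest general result is that of Jelbart and Kuehn \cite{JK2}. They combine centre manifold reduction with Takens' theorem \cite{Takens} to match the Taylor expansion of a slow/fast map at a fold point with that of a time-one map, and they leave canards to future work.

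A torus canard travels an $\OO(1)$ distance, so an expansion at one point cannot follow it. However, it stays close to the manifold $\PP$ of limit cycles. We therefore expand in the distance to $\PP$. The divisors that arise have the form $ij+(\text{a real number})$, with $j$ a non-zero integer, and they do not degenerate at the fold. This leads to three kinds of results.

First, for all $n\ge2$ and $k\ge1$ we average to any order along $\PP$, phase included (Theorem \ref{thm:avg}). Second, we ask whether the remainder can be removed altogether. It cannot, and we find its optimal size for analytic systems (Theorems \ref{thm:exp} and \ref{thm:sharp}). Third, we draw conclusions about actual solutions: error estimates of any order on the slow time-scale, the correspondence between canards and torus canards, and the torus bifurcation at a toral FSN II.

Section \ref{sec:avg} states the averaging theorems and Section \ref{sec:canards} their consequences. The proofs are in Sections \ref{sec:proof} and \ref{sec:proof2}. Section \ref{sec:disc} discusses the origin of the methods and what remains open.

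\section{Averaging on Folded Manifolds of Limit Cycles}\label{sec:avg}

We first fix the assumptions, then state the three averaging theorems, and finally describe the averaged vector field.

\subsection{Setup}

Let $n\ge2$, $k\ge1$, let $f,g$ be $C^\infty$, and write $\T=\R/2\pi\mathbb Z$.

\begin{ass}\label{ass:1}
At $y=0$, the layer problem $\dot x=f(x,y,0)$ has a limit cycle $\Gamma$ of period $T$. Exactly one of its $n-1$ nontrivial Floquet multipliers lies on the unit circle, and that multiplier equals $1$.
\end{ass}

The adjoint equation $\dot\psi=-(D_xf)^T\psi$ along $\Gamma$ then has a non-zero periodic solution with $\psi\cdot f=0$, unique up to a factor.

\begin{ass}\label{ass:2}
The vector $\overline a:=\frac1T\int_0^T(D_yf)^T\psi\,dt$ is non-zero.
\end{ass}

This says that the displacement map on a Poincar\'e section is a submersion in $(x,y)$. Hence the cycles near $\Gamma$ form a smooth $(k+1)$-dimensional manifold $\PP$. Each has one Floquet exponent $\varphi$ near zero, and we write $\PP=\PP_a\cup\PP_L\cup\PP_r$ according as $\varphi<0$, $\varphi=0$ or $\varphi>0$. The mean of $g$ over a cycle is denoted by $\overline g$. We do not assume that the fold is quadratic.

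After appending $\dot\eps=0$, the orbit $\Gamma$ has centre manifolds of any finite smoothness. Their slices $\mathcal W_\eps$ are locally invariant, have dimension $k+2$, and contain all orbits that stay near $\Gamma$ for all time. For $n=2$, $\mathcal W_\eps$ is a neighbourhood of $\Gamma$.

\subsection{The Averaging Theorems}

\begin{theorem}[\textbf{Averaging to All Orders}]\label{thm:avg}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $l>N\ge3$. There are an $\eps$-independent neighbourhood $U$ of $0\in\R^{1+k}$ and coordinates $(\theta,R,u)\in\T\times U$ on a centre manifold $\mathcal W_\eps$, with $u=y+\OO(\eps)$, in which \eqref{eq:main} reads
\begin{equation}\label{eq:nf}
\dot\theta=\omega(R,u,\eps)+E_0,\qquad \dot R=F(R,u,\eps)+E_1,\qquad \dot u=\eps\,\bigl(G(R,u,\eps)+E_2\bigr).
\end{equation}
All maps are $C^l$, jointly in the state and in $\eps\ge0$. The remainder $E=E(\theta,R,u,\eps)$ satisfies
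\begin{equation}\label{eq:rem}
D^jE=\OO(\rho^{N-j})\quad(0\le j\le N),\qquad \rho:=|F(R,u,0)|+\eps .
\end{equation}
At $\eps=0$ we have $\Gamma=\T\times\{0\}$ and $\PP=\T\times S$, where $S=\{F=0\}$, and $F_u(0)$ is a non-zero multiple of $\overline a$. On $S$, the period is $2\pi/\omega$, $F_R=\varphi$ and $G=\overline g$. If $n=2$, one $C^\infty$ coordinate system works for all $N$.
\end{theorem}

Thus $\rho$ is comparable to $\eps$ plus the distance to $\PP$.

\begin{remark}\label{rem:par}
A parameter can be treated as a slow variable with zero drift, and our coordinate changes leave it fixed. Adding to $f$ a parameter times a vector field that equals $\psi$ on $\Gamma$ always produces Assumption \ref{ass:2}. So \eqref{eq:nf} and \eqref{eq:rem} hold even when $\overline a=0$.
\end{remark}

Centre manifolds are in general only finitely smooth. For analytic systems we therefore keep, as fast variables, all directions that have positive multipliers. By the \emph{reduced flow} we mean the flow $y'=\overline g$ on the manifold of cycles, away from $\PP_L$.

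\begin{theorem}[\textbf{Exponentially Small Remainder}]\label{thm:exp}
Suppose in addition that $f,g$ are analytic and that the positive nontrivial multipliers of $\Gamma$ are simple. Let $m$ be their number. Fix $K$ and $l$, restrict to a small neighbourhood of $\Gamma$, and consider either of the cases
\begin{itemize}
\item[(a)] $0\le\eps\le\delta^3$ and $\mathcal A=\PP$;
\item[(b)] $0\le\eps\le\delta^2$, and $\mathcal A$ is the union of the cycles within $K\delta$ of one at which the reduced flow has speed at most $K$.
\end{itemize}
There is $c>0$ such that, for all small $\delta$, the $K\delta^2$-neighbourhood of $\mathcal A$ carries analytic coordinates $(\theta,R,u,w)\in\T\times\R^m\times\R^k\times\R^{n-1-m}$ with $u=y+\OO(\eps)$ and the following properties. At $\eps=0$, the set $\{w=0\}$ contains $\mathcal A$. On $\{w=0\}$, the system consists of \eqref{eq:nf} and $\dot w=E_3$, with
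\[ \|E\|_{C^l}\le e^{-c/\delta}. \]
The coordinates, their inverses and $\omega,F,G$ are bounded in $C^l$ uniformly in $\delta$.
\end{theorem}

The hypothesis on the multipliers is generic. For $n\le3$ it is automatic and $w$ is absent, because the product of the multipliers is positive. Case (a) gives the remainder $e^{-c/\eps^{1/3}}$ in a tube of width $\OO(\eps^{2/3})$ around $\PP$. Case (b) gives $e^{-c/\sqrt\eps}$ in a tube of width $\OO(\eps)$ around the whole length of a singular torus canard.

\begin{theorem}[\textbf{Optimality}]\label{thm:sharp}
Let $(1+r,\theta)$ be polar coordinates in the plane, let $\kappa>0$ be a small constant, and let $g$ be analytic. Consider
\begin{equation}\label{eq:ex}
\dot r=(r^2-y_1)\bigl(1+\kappa(r^2-y_1)\cos\theta\bigr),\qquad\dot\theta=1,\qquad \dot y=\eps g .
\end{equation}
For every $K$ and all small $\delta$, the following holds on the annulus $\{|r|\le2\delta\}$, at $\eps=0$ and fixed $y$ with $y_1=\delta^2$. Let $(\vartheta,R)\in\T\times\R$ be any coordinates that are bounded by $K$ in $C^4$, together with their inverse, and satisfy $\dot\vartheta\ge1/K$. Then
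\[ \sup\Bigl|\frac{dR}{d\vartheta}-X(R)\Bigr|\ge e^{-9/\delta}\qquad\text{whenever }\|X\|_{C^2(\R)}\le K. \]
\end{theorem}

This annulus lies within $3\delta^2$ of $\PP=\{y_1=r^2\}$. So Theorem \ref{thm:exp} is sharp up to the value of $c$, and $E$ cannot be made to vanish on a neighbourhood of $\Gamma$. Both conclusions persist if time may be rescaled.

\subsection{The Averaged Vector Field}\label{sec:field}

Dropping $E$ from \eqref{eq:nf} gives the \emph{averaged system}. In Theorem \ref{thm:avg}, its $(R,u)$ equations form a standard 1-fast/$k$-slow system. Its reduced problem $F=0$, $u'=G$ is the reduced flow above, and does not depend on $N$. The definitions of \cite{Vo} therefore extend to every $n$. The cycle $\Gamma$ is a \emph{toral folded singularity} if $\overline a\cdot\overline g=0$. Its type is determined by the desingularized field $(F_u\cdot G,\,-F_RG)$ on $S$. The linearization of this field at $0$ has range in the span of $\partial_R$ and $G$. So it has at most two non-zero eigenvalues, and their sum is the trace $F_u\cdot G_R$.

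\begin{remark}
The substitution in \cite{Vo} retains only the displacement normal to $\Gamma$, but the phase also contributes to the coefficients. For $\dot r=r^2-y$, $\dot\theta=1+r\cos\theta$, $\dot y=\eps\cos\theta$, one finds $\overline g=-r/2+\OO(r^3)$, although the normal derivative of $g$ is zero. We do not use the coefficient formulas or the estimates of \cite{Vo}.
\end{remark}

\section{Torus Canards \& Toral Folded Singularities}\label{sec:canards}

We now compare solutions of the full and averaged systems. We use the coordinates of Theorem \ref{thm:avg}, with $l$ as large as needed and $U$ small.

\subsection{Error Estimates}

\begin{theorem}[\textbf{Validity of Averaging}]\label{thm:err}
Fix $K,M\ge1$, and let $N$ be large and $\eps$ small. Suppose that a solution of the averaged system on $[t_0,t_1]$ satisfies $\rho\le\eps^{1/K}$ and
\begin{equation}\label{eq:int}
\int_{t_0}^{t_1}\Bigl(\max(F_R,0)+\frac{\eps}{|F_R|+\sqrt\eps}\Bigr)dt\le K\log\frac1\eps .
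\end{equation}
Then the solution of \eqref{eq:nf} with the same initial value stays within $\eps^M$ of it on $[t_0,t_1]$, in each of $\theta$, $R$ and $u$.
\end{theorem}

Condition \eqref{eq:int} holds if $F_R=\OO(\eps^p)$ for a time $\OO(\eps^{-p})$ with $p\le\frac12$, which are the scales considered in \cite{Vo}. It also allows an approach to the fold of duration $\OO(\eps^{-1})$, provided $F_R\le-c\eps|t|$ there. For analytic systems with $n=2$, the same proof applies inside the tubes of Theorem \ref{thm:exp}. In those coordinates it gives the errors $e^{-c/\eps^{1/3}}$ and $e^{-c/\sqrt\eps}$.

\subsection{Maximal Torus Canards}

Along $\PP_r$, errors grow like $e^{c/\eps}$, so solutions with the same initial value separate. We compare boundary value problems instead. Compact parts of $\PP_a$ and $\PP_r$ persist in $\mathcal W_\eps$ as locally invariant graphs $R=m(\theta,u,\eps)$, of any required finite smoothness in all variables; see \cite{Fen,Anosova} and \cite[Theorem 3.1]{JK1}. Fix such manifolds $\PP_a^\eps,\PP_r^\eps$, and slow manifolds $S_a^\eps,S_r^\eps$ of the averaged system over the same parts of $S$.

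\begin{definition}
A \emph{maximal canard} is a solution of the averaged system on an interval $[t_-,t_+]\ni0$ that starts on $S_a^\eps$ and ends on $S_r^\eps$, away from their boundaries. It is \emph{$K$-regular} if $|t_\pm|\le K/\eps$, $\rho\le\sqrt\eps$,
\begin{equation}\label{eq:cross}
\eps|t|/K-K\sqrt\eps\;\le\;F_R\operatorname{sgn}t\;\le\;K(\eps|t|+\sqrt\eps),
\end{equation}
and the extensions of the two manifolds by the flow meet at $t=0$ at an angle of at least $\eps^K$. A \emph{maximal torus canard} is defined in the same way, using \eqref{eq:nf} and $\PP_a^\eps,\PP_r^\eps$. The angle is then measured in the section $\theta=\theta(0)$.
\end{definition}

\begin{theorem}[\textbf{Canards and Torus Canards}]\label{thm:corr}
Fix $K,M\ge1$, and let $N$ be large and $\eps$ small. Every $K$-regular maximal canard, with any initial phase, lies within $\eps^M$ of a maximal torus canard along which $\PP_a^\eps$ and $\PP_r^\eps$ meet transversally in $\mathcal W_\eps$. Conversely, every $K$-regular maximal torus canard lies within $\eps^M$ of a maximal canard. The estimates hold for $(\theta,R,u)$ on the whole time interval.
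\end{theorem}

The next result supplies regular canards. Write $\tau=\eps t$.

\begin{theorem}[\textbf{Persistence of Singular Torus Canards}]\label{thm:prim}
Let $\zeta_0(\tau)$ be a smooth solution of the reduced problem with $\zeta_0(0)=0$ and $\lambda_1:=\frac{d}{d\tau}F_R(\zeta_0)|_{\tau=0}>0$. Suppose that
\[ \nu:=-1-\frac{F_u\cdot G_R(0)}{\lambda_1}\notin\{0,1,2,\dots\}. \]
Then there is $K$ such that, for large $N$, small $\tau_0$ and small $\eps$, there is a $K$-regular maximal canard $\zeta_0(\eps t)+\OO(\eps)$ on $|t|\le\tau_0/\eps$. Here the slow manifolds are any that cover neighbourhoods of $\zeta_0(\pm\tau_0)$. Hence there is a maximal torus canard of this form for every phase.
\end{theorem}

\begin{corollary}
Let $F_{RR}(0)\ne0$. For every $n\ge2$ and $k\ge2$, the singular canard of a toral folded saddle and the strong singular canard of a toral folded node persist as maximal torus canards. If the node has eigenvalue ratio $\mu\in(0,1)$ with $1/\mu\notin\mathbb N$, so does its smooth weak singular canard.
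\end{corollary}

\begin{proof}
Up to a positive factor, the desingularized field on $S$ is $C^\infty$, since $F$ may be replaced by a $C^\infty$ defining function. In each case it has a smooth invariant curve tangent to an eigenvector with negative eigenvalue. This is the stable or strong stable manifold or, in the weak case, the curve given by Sternberg's linearization of a non-resonant node \cite{Stern}.

If $dF_R$ vanished on the eigenvector, its $u$-component would vanish, contradicting $F_{RR}\neq0$. So dividing by $-F_R$ turns the curve into a smooth solution $\zeta_0$, and the eigenvalue is $-\lambda_1$. By Section \ref{sec:field}, the other eigenvalue is $F_u\cdot G_R+\lambda_1=-\nu\lambda_1$. Thus $\nu<0$, $\nu=\mu$ and $\nu=1/\mu$ in the three cases.
\end{proof}

\begin{remark}
A weaker statement needs no transversality. Suppose $G_k(0)\ne0$, and take any solution of \eqref{eq:nf} with $\rho\le\eps^{1/K}$. Along it, $E$ is a function of the monotone variable $u_k$, with $j$th derivative $\OO(\eps^{(N-j)/K-j})$. Adding this function to $(\omega,F,G)$ gives a phase-independent slow/fast system, as close as we like to the averaged one, which the given solution satisfies exactly.
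\end{remark}

\subsection{Toral FSN II \& Torus Bifurcation}

Let \eqref{eq:main} depend on a parameter $\alpha$, with $\overline g=0$ on $\Gamma$ at $\alpha=0$. Put $a=F_u$, $d=G_R$ and $e=G_u$ at the origin. The desingularized eigenvalues are $0$ and $a\cdot d$. We call this toral FSN II \emph{non-degenerate} if:
\begin{itemize}
\item[(i)] $a\cdot d\neq0$;
\item[(ii)] the map $e_0=\bigl(I-\frac{d\,a^T}{a\cdot d}\bigr)e$, restricted to $a^\perp$, has no eigenvalue on $i\R$;
\item[(iii)] the solution $z_0(\alpha)$ of $F=G=0$ at $\eps=0$ crosses the fold transversally: $\frac{d}{d\alpha}F_R(z_0(\alpha),\alpha)\ne0$ at $\alpha=0$.
\end{itemize}
Given (i), condition (ii) implies that $D(F,G)(0)$ is invertible, so $z_0$ exists. For $k\le2$, it is equivalent to this invertibility.

\begin{theorem}[\textbf{Singular Torus Bifurcation}]\label{thm:fsn}
Near a non-degenerate toral FSN II, for small $|\alpha|$ and $\eps>0$, system \eqref{eq:main} has a unique periodic orbit near $\Gamma$ with period near $T$.
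\begin{itemize}
\item[(a)] If $a\cdot d>0$, this orbit is always hyperbolic.
\item[(b)] If $a\cdot d<0$, it is hyperbolic except on a curve $\alpha=\alpha_{TR}(\eps)=\OO(\eps)$. There exactly one simple pair of multipliers,
\[ \exp\bigl(\pm iT\sqrt{-\eps\,a\cdot d}+\OO(\eps^{3/2})\bigr), \]
crosses the unit circle, with non-zero speed. The averaged system has a Hopf point at $\alpha_H(\eps)=\alpha_{TR}(\eps)+\OO(\eps^{N-2})$.
\item[(c)] In case (b), fix $K$ and let $N$ be large. If the first Lyapunov coefficient of that Hopf point, computed with a unit eigenvector, has modulus at least $\eps^K$, then the torus bifurcation is non-degenerate and has the same criticality. In particular, an invariant torus is born.
\end{itemize}
\end{theorem}

The hypothesis in (c) is the usual non-degeneracy condition for a singular Hopf bifurcation \cite{KS,Guck}.

\section{Proofs of the Averaging Theorems}\label{sec:proof}

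We construct a normal form along $\PP$, refine it for analytic systems, and then prove the lower bound. Angle brackets denote the mean in $\theta$.

\subsection{A Normal Form Along the Manifold of Limit Cycles}

We work either on a centre manifold or in the whole phase space. Choose coordinates $(\theta,r,y)$ with $\Gamma=\{r=y=0\}$ and $\beta:=dt/d\theta>0$. On a centre manifold, use the restrictions of fixed ambient functions, with $\nabla_xr=\psi$ along $\Gamma$. With $\theta$ as time, $(r,y,\eps)$ solves a $2\pi$-periodic system. Let $S\subset\{\eps=0\}$ be the manifold of initial values of the cycles $\gamma(\theta,s)$, and let $\Phi(\theta,s)$ be the fundamental matrix along $\gamma(\cdot,s)$.

Let $\mathbb E_+(s)$ and $\mathbb E_-(s)$ be the spectral subspaces of $\Phi(2\pi,s)$ for the eigenvalues that are, respectively, positive and not positive at $s=0$. We assume that the first group stays positive for small $s$. This is true on a centre manifold, where $\mathbb E_-=0$, and also under the hypothesis of Theorem \ref{thm:exp}.

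\begin{lemma}\label{lem:nf}
For each $N\ge3$ there are coordinates $(\theta,z,w)$, with $z=(R,u)$, $u=y+\OO(\eps)$ and $\dim w=\dim\mathbb E_-$, in which the cycles are the circles $\{z=s,\,w=0\}$, $s\in S$, and $\partial_w\dot z=0$ along them. On $\{w=0\}$, with $\rho=\operatorname{dist}(z,S)+|\eps|$,
\[ \dot\theta=\omega(z,\eps)+\OO(\rho^N),\qquad \dot z=(F,\eps G)(z,\eps)+\OO(\rho^N),\qquad\dot w=\OO(\rho^N). \]
The construction loses finitely many derivatives and preserves analyticity.
\end{lemma}

\begin{proof}
\emph{Step 1: the linear part.} On $\mathbb E_+(s)$, put $J(s)=\frac1{2\pi}\log\Phi(2\pi,s)$ and $Q=\Phi e^{-\theta J}$. Then $J$ is real and has real spectrum, $J=0$ on $T_sS$, and $Q$ is periodic. The determinant of $\Phi(2\pi,s)$ on $\mathbb E_-$ is positive, so the bundle $\Phi(\theta,s)\mathbb E_-(s)$ has a periodic frame $Q_-(\theta,s)$, analytic in the analytic case.

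The points $s+\mathbf n$, with $\mathbf n\in\mathbb E_+(s)$ small and orthogonal to $T_sS$, form a manifold. On it we use coordinates $(R,u,\eps)$, where $(u,\eps)$ is the restriction of $(y,\eps)$. Substitute
\[ (r,y,\eps)=\gamma(\theta,s)+Q(\theta,s)\mathbf n+Q_-(\theta,s)w . \]
Since $D_s\gamma=Q$ on $T_sS$, the derivative of this map at $(s,0)$ is $(Q,Q_-)$. It is therefore a change of coordinates. The maps $\Phi$ and $Q$ preserve $\eps$, and they preserve $y$ on $\{\eps=0\}$, while both $y$ and $\eps$ vanish on $\mathbb E_-$. Hence $\eps$ is unchanged and $u=y+\OO(\eps)$.

The cycles are now constant solutions. Their linearization is $\operatorname{diag}(J(s),B(\theta,s))$, where $B$ has no positive Floquet multiplier. So on $\{w=0\}$, with $X=\langle z'\rangle$ and $j=2$,
\begin{equation}\label{eq:ind}
z'=X(z,\eps)+Z,\qquad w'=Z^w,\qquad Z,\,Z^w=\OO(\rho^j),\qquad\langle Z\rangle=0 .
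\end{equation}

\emph{Step 2: raising the order.} Assume \eqref{eq:ind} for some $j\ge2$. Replace $(z,w)$ by $(z+h,w+W)$, where $h,W$ are homogeneous of degree $j$ in $\mathbf n$, with coefficients depending on $(\theta,s)$. Let $J_\perp(s)$ be the map induced by $J(s)$ on the normal space of $S$, and let $Z_j,Z^w_j$ be the terms of degree $j$. Because $2j-1\ge j+1$, we obtain \eqref{eq:ind} with $j+1$ provided
\begin{equation}\label{eq:hom}
\pt h+D_{\mathbf n}h\,J_\perp\mathbf n-Jh=Z_j,\qquad \pt W+D_{\mathbf n}W\,J_\perp\mathbf n-BW=Z_j^w .
\end{equation}
For each $s$, these are finite-dimensional linear periodic equations.

The first has the form $\pt h+\mathsf A(s)h=Z_j$. The eigenvalues of $\mathsf A$ are integer combinations of those of $J$, so they are real. Its unique periodic solution of mean zero is
\[ h(\theta)=\int_0^{2\pi}\frac{e^{-\vartheta\mathsf A}-1}{1-e^{-2\pi\mathsf A}}\;Z_j(\theta-\vartheta)\,d\vartheta . \]
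The kernel is the value at $\mathsf A$ of a function that is holomorphic near $\R$, including at $0$. So $h$ is smooth in $s$ across the fold.

The multipliers of the second equation are those of $B$ times positive numbers. None equals $1$, so it too has a unique periodic solution.

The polynomials $h$ with no $\eps$-component and with $u$-component divisible by $\eps$ form an $\mathsf A$-invariant space that contains $Z_j$. Hence $u=y+\OO(\eps)$ is preserved. Parameters are preserved for the same reason. Repeat until $j=N$.

\emph{Step 3: the phase.} On $\{w=0\}$, put $\overline\beta=\langle\beta\rangle$. Solve
\[ (\pt+X)\sigma=\beta-\overline\beta+\OO(\rho^N) \]
degree by degree in $\mathbf n$, starting at degree $0$. Each equation is of the first type in \eqref{eq:hom}, without the term $Jh$. Let $\phi^t$ be the flow of $\overline V=(\pt+X)/\overline\beta$, and define $H(p)=\phi^{\sigma(p)}(p)$ for $p=(\theta,z)$. Then
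\begin{equation}\label{eq:shift}
DH\,\frac{\pt+X}{\beta}=\frac{\overline\beta+(\pt+X)\sigma}{\beta}\;\overline V\circ H .
\end{equation}
Also $\det DH=(1+\overline V\sigma)\det D\phi^\sigma$. This is positive on $\PP$, where $H$ restricts to a diffeomorphism of each cycle. So $H$ is a change of coordinates near $\Gamma$. It changes $u$ by $\OO(\eps)$. Leaving $w$ as it is, we keep $\partial_w\dot z=0$ on $\PP$, because the $z$-component of $H$ is independent of $\theta$ there. By \eqref{eq:shift}, the lemma holds with $\omega=1/\overline\beta$ and $(F,\eps G)=X/\overline\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Apply the lemma with $N+1$ on a sufficiently smooth centre manifold. The remainder in $\dot u$ vanishes at $\eps=0$, so it is divisible by $\eps$. Taylor's theorem gives the bounds on the derivatives of $E$.

By Assumption \ref{ass:2}, the linearized layer return map at $\Gamma$ fixes only $T_0S$. Hence $dF(0)\ne0$ and $S=\{F=0\}$, so the two definitions of $\rho$ are comparable. The formulas for the period and for $\varphi$ can be read off \eqref{eq:nf}. In particular $F_R(0)=0$. Both $F_u(0)$ and $\overline a$ annihilate the $k-1$ dimensional projection of $T_0S$ to the slow variables, so they are parallel. Writing $u=y+\eps\chi$ gives $G=g+\dot\chi$ on each cycle, and therefore $G=\overline g$.

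If $n=2$, Steps 2 and 3 can be continued indefinitely over one fixed piece of $S$. Borel's lemma realizes the resulting series by smooth maps, with the change in $u$ again divisible by $\eps$.
\end{proof}

\begin{remark}\label{rem:jet}
The 2-jets of $\omega$, $F$ and $\eps G$ at the origin do not depend on $N$ or $l$. Indeed, the jets of centre manifolds along $\Gamma$ are unique, and the steps with $j\ge3$ do not affect 2-jets. After shrinking $U$, the first derivatives of $\omega,F,G$ in $(R,u)$ thus have a bound independent of $N$.
\end{remark}

\subsection{The Exponential Estimate}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Apply Lemma \ref{lem:nf} in the whole space with $N=2l+3$, and use $\theta$ as time. Write $X=(F,\eps G)/\omega$. Let $v=(z',w',\kappa_1\beta)$, where $\kappa_1>0$ is a small constant. We index the last component by $t$; nothing depends on it. In this proof, $\langle\cdot\rangle$ averages the $z$- and $t$-components and annihilates the $w$-components. On $\{w=0\}$ we have $v-\langle v\rangle=\OO(\rho^N)$.

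\emph{Step 1: the linear operator.} Let $\mathcal J(\theta)=\operatorname{diag}(D_zX(0),B(\theta),0)$, where $B=\partial_ww'$ along $\Gamma$. For real $\mu$, the operator $\pt+\mu-\mathcal J$ is invertible on periodic functions with $\langle h\rangle=0$, as in \eqref{eq:hom}. For large $|\operatorname{Re}\mu|$, its inverse is $\OO(1/|\operatorname{Re}\mu|)$ by a Neumann series. By compactness there are $\kappa_0,C_0>0$ such that the inverse has norm at most $C_0$ whenever $|\operatorname{Im}\mu|\le\kappa_0$. Here and below we use the supremum norm over a fixed thin complex strip in $\theta$. By shrinking $\kappa_1$ and the neighbourhood of $\Gamma$, we make $\sup|Dv-\mathcal J|$ as small as we please.

\emph{Step 2: the domain.} Let $s(z)$ be an analytic retraction onto $S$. The matrix $\partial_RX_R(s)$ has simple real eigenvalues $\lambda_i(s)$, with left eigenvectors $\psi_i(s)$. Put $\xi_i=\psi_i(s(z))\cdot X_R(z,0)$. By Assumption \ref{ass:2}, $(\xi,s)$ are coordinates. Regarding $X$ as a derivation, we have
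\[ X\xi_i=\lambda_i\xi_i+\eps b_i(s)+\OO(\rho^2),\qquad Xs=\OO(\rho), \]
where $\omega^2b_i=\psi_i\cdot(F_RF_\eps+F_uG)$. The reduced flow satisfies $F_RR'=-F_uG$. So $|b_i|\le C|\lambda_i|$ wherever its speed is at most $K$.

Let $A\subset S$ correspond to $\mathcal A$, and let $A_q$ be its complex $q\delta$-neighbourhood. Let $\eps$ be complex, with $|\eps|<2\delta^3$ in case (a) and $|\eps|<2\delta^2$ in case (b). In both cases, on $A_6$,
\[ |\operatorname{Im}\lambda_i|\le L\delta,\qquad|\eps b_i|\le C\delta^2(|\lambda_i|+\delta) \]
for some constant $L\ge1$. Define
\[ \tilde\xi_i=\xi_i+\frac{\eps b_i\lambda_i}{\lambda_i^2+4L^2\delta^2}. \]
The denominator is comparable in modulus to $(|\lambda_i|+\delta)^2$. So the shift is $\OO(\delta^2)$, and its $s$-derivative is $\OO(\delta)$ on $A_5$. Let $D_q=\{s\in A_q,\ |\tilde\xi_i|<qK'\delta^2\}$, where $K'$ is so large that $D_1$ covers the required tube. On $D_5$ we obtain $X\tilde\xi_i=\lambda_i\tilde\xi_i+\OO(\delta^3)$. That is,
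\begin{equation}\label{eq:XL}
X-\Lambda=\OO(\delta^3)\,\partial_{\tilde\xi}+\OO(\delta^2)\,\partial_s,\qquad\Lambda:=\sum_i\lambda_i(s)\,\tilde\xi_i\,\partial_{\tilde\xi_i}.
\end{equation}

For $h=\sum_jh_j(\theta,s,\eps)\tilde\xi^j$ and $1\le q\le4$, put
\[ \|h\|_q=\sum_j(qK'\delta^2)^{|j|}\sup_{s\in A_q,\;\theta,\;\eps}|h_j| . \]
This norm is submultiplicative, and $\|h\|_4\le5^m\sup_{D_5}|h|$. Let $N_\delta=\lfloor\kappa_2/\delta\rfloor$, with $\kappa_2\le\kappa_0/L$ small. Cauchy's inequality and \eqref{eq:XL} give
\begin{equation}\label{eq:cauchy}
\|(X-\Lambda)h\|_{q-1/N_\delta}\le C\kappa_2\|h\|_q,\qquad\|D_zh\|_{q-1/N_\delta}\le C\delta^{-3}\|h\|_q .
\end{equation}
Let $\Pi$ be the truncation to $|j|\le N_\delta$. The operator $\mathcal L=\pt+\Lambda-\mathcal J$ acts on $h_j$ as in Step 1, with $\mu=j\cdot\lambda(s)$. Hence $\|\mathcal L^{-1}\Pi\|\le C_0$ on functions with $\langle h\rangle=0$.

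\emph{Step 3: the iteration.} For $h=(h_z,h_w,h_t)$ with $\langle h\rangle=0$, write $v[h]=v(\theta,z+h_z,h_w)$ and $Y_h=\langle v[h]\rangle$. Define
\[ \mathcal N(h)=v[h]-Y_h-\mathcal Jh-(Y_h-\Lambda)h, \]
where $Y_h$ differentiates $h$ along its $z$-component. Then $\langle\mathcal N(h)\rangle=0$ and $\|\mathcal N(0)\|_4=\OO(\delta^{2N})$.

Consider the ball $\|h\|_q\le\delta^{2N-1}$. There $v[h]-Y_h-\mathcal Jh$ has Lipschitz constant at most $C\sup|Dv-\mathcal J|+o(1)$, with $C$ depending only on the dimensions. The $z$-component of $Y_h$ is $X+\OO(\delta^{2N-1})$, and $Y_h$ is Lipschitz in $h$. So \eqref{eq:cauchy} gives
\[ \|\mathcal N(h)-\mathcal N(\tilde h)\|_{q-1/N_\delta}\le\bigl(C\sup|Dv-\mathcal J|+C'\kappa_2+o(1)\bigr)\|h-\tilde h\|_q\le\frac{\|h-\tilde h\|_q}{2C_0}, \]
once the neighbourhood, $\kappa_2$ and $\delta$ have been chosen small, in that order.

Set $h^0=0$ and $h^{i+1}=\mathcal L^{-1}\Pi\mathcal N(h^i)$. By induction, the iterates stay in the ball and
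\[ \|h^{i+1}-h^i\|_{4-i/N_\delta}\le C\delta^{2N}2^{-i}. \]
Let $h=h^{N_\delta}$ and $h^-=h^{N_\delta-1}$. The defect
\[ \mathcal D:=v[h]-Y_h-(\pt+Y_h)h=\mathcal N(h)-\mathcal Lh=\mathcal N(h)-\mathcal N(h^-)+(1-\Pi)\mathcal N(h^-) \]
then satisfies $\|\mathcal D\|_2\le C2^{-N_\delta}+C(2/3)^{N_\delta}$.

\emph{Step 4: conclusion.} The iterates are real on the real domain. They vanish on $\PP$ at $\eps=0$, and their $u$-components vanish identically at $\eps=0$, because $\mathcal N$ and $\mathcal L^{-1}\Pi$ preserve these properties.

Since $h=\OO(\delta^{2N})$, replacing $(z,w)$ by $(z+h_z,w+h_w)$ is a change of coordinates. On the new set $\{w=0\}$, up to errors $\OO(\mathcal D)$,
\[ z'=(Y_h)_z,\qquad w'=0,\qquad\kappa_1\beta=(Y_h)_t+(\pt+Y_h)h_t . \]
Now apply \eqref{eq:shift} with $\sigma=h_t/\kappa_1$ and $\overline\beta=(Y_h)_t/\kappa_1$. This gives \eqref{eq:nf}. By Cauchy's inequality, each derivative and the division by $\eps$ cost at most a factor $C\delta^{-3}$. Our choice of $N$ therefore gives the uniform $C^l$ bounds, and $\|E\|_{C^l}\le e^{-c/\delta}$ for some $c>0$.
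\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $P$ be the time-$2\pi$ map of the $r$-equation, and suppose that the inequality fails.

\emph{Step 1: reduction to the return map.} We have $\pt\vartheta\ge1/(2K)$ for small $\delta$. An embedded circle winds at most once around the cylinder, so $\{\vartheta=0\}$ is a graph over $r$. Flowing from $\{\theta=0\}$ to this section defines a map $r\mapsto R$ on $|r|\le\frac32\delta$, bounded in $C^3$ together with its inverse. Extend it to $\R$ with similar bounds on its derivatives, and pull back $X$. By Gronwall's inequality, we get a vector field $Y$, bounded in $C^2$, with
\begin{equation}\label{eq:emb}
|P-\exp(2\pi Y)|\le e^{-8/\delta}\qquad\text{on }[-\delta,\delta].
\end{equation}

\emph{Step 2: the shift between the two cycles.} Put $r=-\delta\tanh\delta\tau$ and $q(\tau)=\delta^2\operatorname{sech}^2\delta\tau=\delta^2-r^2$. Then $d\tau/d\theta=1-\kappa q(\tau)\cos\theta$. Since $|\cosh(x+iy)|^2=\sinh^2x+\cos^2y$, both $|q|$ and $|q'|$ are at most $C/(1+(\operatorname{Re}\tau)^2)$ on $|\operatorname{Im}\tau|\le\frac{\pi}{2\delta}-2$, with $C$ independent of $\delta$. For $|\operatorname{Im}\phi|\le\frac\pi{2\delta}-3$, we seek solutions $\tau=\theta+\phi+\chi(\theta)$ with
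\[ \chi(\theta)=-\kappa\int_{-\infty}^\theta q(s+\phi+\chi(s))\cos s\,ds . \]
For small $\kappa$ this is a contraction on $|\chi|\le1$, and $\chi=\OO(\kappa)$. The limit $\Delta(\phi)=\chi(+\infty)$ is holomorphic and $2\pi$-periodic. Uniformly on the strip,
\[ \Delta(\phi)=-\frac{\kappa\pi\cos\phi}{\sinh(\pi/2\delta)}+\OO(\kappa^2). \]
Shifting the contour shows that the first Fourier coefficient of the error is $\OO(\kappa^2e^{-\pi/2\delta})$. Hence, for small $\kappa$,
\begin{equation}\label{eq:osc}
\max_{\R}\Delta-\min_{\R}\Delta\ge\kappa e^{-\pi/2\delta}.
\end{equation}

\emph{Step 3: a flow has constant shift.} Let $j_0=\lceil1/(\pi\delta^2)\rceil$. On $|\tau|\le2\pi j_0+20$ we have $q\ge c\delta^2e^{-4/\delta}$ and $P(r)-r\asymp-q$. For a scalar field bounded in $C^1$, $\exp(2\pi Y)(r)-r\asymp Y(r)$. So \eqref{eq:emb} gives $Y\asymp-q$ on this range, and $Y(\pm\delta)=\OO(e^{-8/\delta})$.

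Let $\Theta=\int dr/Y$, regarded as a function of $\tau$, so that $\Theta'=(r^2-\delta^2)/Y\asymp1$. For $\phi\in[0,2\pi]$, let $\tau_j$ be the value at $\theta=2\pi j$ of the solution in Step 2. By \eqref{eq:emb},
\begin{equation}\label{eq:step}
\Theta(\tau_{j+1})-\Theta(\tau_j)=2\pi+\OO(\delta^{-2}e^{-4/\delta}),\qquad -j_0\le j<j_0 .
\end{equation}
On the two windows $|\tau\mp2\pi j_0|\le20$, we have $|r\pm\delta|\asymp\delta e^{-4/\delta}$. Taylor expansion of $Y$ at $\mp\delta$ shows that $\Theta'=c_\pm+\OO(\delta^{-2}e^{-4/\delta})$ there, with constants $c_\pm$. In these windows, $\tau_j-2\pi j$ equals $\phi$ (on the left) or $\phi+\Delta(\phi)$ (on the right), up to $\OO(e^{-4/\delta})$. So \eqref{eq:step} forces $c_\pm=1+\OO(e^{-3/\delta})$. Summing \eqref{eq:step} over $j$ now gives
\[ \Delta(\phi)=\text{const}+\OO(e^{-3/\delta}). \]
Since $3>\pi/2$, this contradicts \eqref{eq:osc}.
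\end{proof}

\section{Proofs of the Results on Torus Canards}\label{sec:proof2}

The remainder is smaller than any given power of $\eps$. It therefore suffices to show that passing the fold amplifies errors by at most a fixed power of $1/\eps$.

\subsection{Polynomial Bounds Through the Fold}

Consider $z'=v(t,z)=(v_1,\eps v_2)$, with $z=(R,u)$. Assume that the first $z$-derivatives of $v_1,v_2$ are bounded by $K\ge1$, and that the second derivatives are bounded independently of $\eps$. Let $\zeta$ be a curve with $|\zeta'-v(t,\zeta)|\le\eta$. Write the linearization along $\zeta$ as
\begin{equation}\label{eq:lin}
\xi'=\lambda\xi+a\cdot\upsilon,\qquad\upsilon'=\eps(d\,\xi+e\,\upsilon).
\end{equation}
The letter $p$ denotes exponents that depend only on $K$ and may increase from line to line. By Remark \ref{rem:jet}, they will not depend on $N$.

\begin{lemma}\label{lem:A}
Suppose that \eqref{eq:int} holds with $\lambda$ in place of $F_R$. Then the forward propagator of \eqref{eq:lin} has norm at most $\eps^{-p}$. If $z$ is a solution and $\eta':=|z(t_0)-\zeta(t_0)|+\eta\le\eps^p$, then $|z-\zeta|\le\eps^{-p}\eta'$, and the propagators along $z$ and $\zeta$ differ by at most $\eps^{-p}\eta'$.
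\end{lemma}

\begin{proof}
Let $\mathcal E=\eps\xi^2+|\upsilon|^2$ and $\ell=\max(|\lambda|,\sqrt\eps)$. From $4K|\xi||\upsilon|\le\ell\xi^2+4K^2|\upsilon|^2/\ell$ we get
\[ \mathcal E'\le\eps(2\lambda+\ell)\xi^2+6K^2\frac\eps\ell|\upsilon|^2\le6K^2\Bigl(\max(\lambda,0)+\frac\eps\ell\Bigr)\mathcal E . \]
So the propagator is at most $\eps^{-q}$ for some $q=q(K)$. Condition \eqref{eq:int} also implies $t_1-t_0\le\eps^{-2}$.

Let $\eta'\le\eps^{2q+6}$. As long as $|z-\zeta|\le\eps^{-q-3}\eta'$, variation of constants gives the better bound $C\eps^{-q-2}\eta'$, so the estimate holds throughout. Variation of constants then bounds the difference of the propagators by $C\eps^{-3q-5}\eta'$. Take $p=3q+6$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\zeta$ be defined on $[t_-,t_+]\ni0$, with $|t_\pm|\le K/\eps$, and let \eqref{eq:cross} hold with $\lambda$ in place of $F_R$. Let $\Sigma_\pm=\{R=m_\pm(u)\}$ pass within $\eta$ of $\zeta(t_\pm)$, with $m_\pm$ bounded in $C^2$. Let $\mathcal T_\pm$ be the space of solutions of \eqref{eq:lin} with $\xi=Dm_\pm\cdot\upsilon$ at $t_\pm$, viewed as a hyperplane through its values at $t=0$.
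\begin{itemize}
\item[(a)] Solutions in $\mathcal T_\pm$ satisfy $\sqrt\eps|\xi|\le|\upsilon|$ for $\pm t\ge C/\sqrt\eps$, and $|(\xi,\upsilon)(0)|\ge\eps^p|\upsilon(t_\pm)|$.
\item[(b)] Suppose that $\mathcal T_-$ and $\mathcal T_+$ form an angle of at least $\eps^K$, and $\eta\le\eps^p$. Then there is a solution $z$ with $z(t_\pm)\in\Sigma_\pm$ and $|z-\zeta|\le\eps^{-p}\eta$. The flow images of $\Sigma_\pm$ meet at $z(0)$ at an angle of at least $\eps^K/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:cross}, Lemma \ref{lem:A} applies on $[t_-,0]$, and in reversed time on $[0,t_+]$.

(a) By symmetry, consider $\mathcal T_-$. Let $\mathcal Q=|\upsilon|^2-\eps\xi^2$, so that $\mathcal Q(t_-)\ge\frac12|\upsilon(t_-)|^2$. For $t\le-C/\sqrt\eps$ with $C$ large, we have $\lambda\le-\eps|t|/(2K)$ and $\lambda^2\ge6K^2\eps$. Hence
\[ \mathcal Q'\ge\eps|\lambda|\xi^2-6K^2\frac{\eps}{|\lambda|}|\upsilon|^2\ge-6K^2\frac\eps{|\lambda|}\mathcal Q, \]
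and $\mathcal Q\ge\eps^p\mathcal Q(t_-)$ on this range. On the rest of $[t_-,0]$, the system for $(\sqrt\eps\xi,\upsilon)$ has bounded coefficients in the time $\sqrt\eps\,t$, which ranges over a bounded interval. This proves (a).

(b) For small $b=(b_-,b_+)\in\R^{2k}$, let $z_\pm$ be the solution that starts at time $t_\pm$ from the point of $\Sigma_\pm$ over $\zeta_u(t_\pm)+b_\pm$. Put $\mathcal H(b)=z_-(0)-z_+(0)$, and let $\mathcal H_0$ be the corresponding linear map for \eqref{eq:lin}. Lemma \ref{lem:A} gives, for $|b|+\eta\le\eps^p$,
\[ |\mathcal H(0)|\le\eps^{-p}\eta,\qquad\|D\mathcal H(b)-\mathcal H_0\|\le\eps^{-p}(|b|+\eta). \]
By (a) and the angle condition, $\mathcal H_0$ has a right inverse $\mathcal H_0^\dagger$ of norm at most $\eps^{-p}$. If $\eta\le\eps^{5p}$, the map $x\mapsto x-\mathcal H(\mathcal H_0^\dagger x)$ is a contraction of the ball $|x|\le2\eps^{-p}\eta$. Its fixed point gives a zero of $\mathcal H$, and hence $z$. By (a) and the bound on $D\mathcal H-\mathcal H_0$, the tangent hyperplanes at $z(0)$ differ from $\mathcal T_\pm$ by at most $\eps^{-p}\eta$. Increasing $p$ completes the proof.
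\end{proof}

\subsection{Error Estimates and Maximal Torus Canards}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Insert the phase $\theta(t)$ of the true solution into the $(R,u)$ equations of \eqref{eq:nf}. Apply Lemma \ref{lem:A} to the resulting system, with $\zeta$ the averaged solution. Here $\eta=\OO(\eps^{N/K})$ and $\lambda=F_R+\OO(\eps^{(N-1)/K})$. The error in $(R,u)$ is thus $\OO(\eps^{N/K-p})$. Integrating the equation for $\theta$ costs at most a further factor $\eps^{-2}$. Now choose $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Use $\theta$ as time in both systems. Since $\rho\le\sqrt\eps$, we have $\lambda=F_R/\omega+\OO(\sqrt\eps)$. So \eqref{eq:cross} persists with a larger $K$.

We first compare the slow manifolds. The graph $R=m(\theta,u,\eps)$ satisfies $\pt m+\eps v_2\cdot\partial_um=v_1$, and $\rho=\OO(\eps)$ on it. For $1\le j<N$, its $j$th Taylor coefficient in $\eps$ solves an equation $(\pt-\lambda(u))m_j=\dots$, whose right side is determined by the earlier coefficients and does not involve $E$. As $\lambda\ne0$, the periodic solution is unique. It therefore equals the corresponding coefficient for the averaged system. Hence $\PP^\eps_{a,r}$ and $\T\times S^\eps_{a,r}$ are $\OO(\eps^N)$-close in $C^1$.

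Let $\zeta$ be the given canard. It solves the full system with $\eta=\OO(\eps^{N/2})$. Let $\Sigma_\pm$ be the sections of $\PP^\eps_{a,r}$ at the initial and final phases. Along $\zeta$, the linearizations of the two systems differ by $\OO(\eps^{(N-1)/2})$. By Lemmas \ref{lem:A} and \ref{lem:B}(a), their hyperplanes $\mathcal T_\pm$ differ by $\OO(\eps^{(N-1)/2-p})$. For large $N$, Lemma \ref{lem:B}(b) therefore applies to the full system. It gives a transverse maximal torus canard within $\OO(\eps^{N/2-p})$ of $\zeta$ at equal phases. Integrating $dt/d\theta$ gives the estimate at equal times, with the loss of one more power of $\eps$.

For the converse, exchange the roles of the two systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
\emph{Step 1: an approximate solution.} Seek $\zeta=\sum_{j\le M'}\eps^j\zeta_j(\tau)$ for the averaged system, with $\zeta_j=(R_j,u_j)$. Evaluating the coefficients of \eqref{eq:lin} along $\zeta_0$ at $\eps=0$, we must solve
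\[ \lambda R_j+a\cdot u_j=p_j,\qquad u_j'=dR_j+eu_j+q_j, \]
where $p_j,q_j$ are known from earlier orders. Choose $u_j(0)$ with $a(0)\cdot u_j(0)=p_j(0)$. The first equation may then be replaced by its derivative. Since $\lambda=\lambda_1\tau+\OO(\tau^2)$, we obtain
\[ \tau\zeta_j'=\mathcal B(\tau)\zeta_j+\varpi(\tau),\qquad\mathcal B(0)=\begin{pmatrix}\nu&*\\0&0\end{pmatrix},\qquad\varpi_u(0)=0 . \]
As $\nu\notin\{0,1,\dots\}$, the value $R_j(0)$ and all higher Taylor coefficients are determined recursively.

Fix an integer $i>\|\mathcal B(0)\|$. Subtract the Taylor polynomial of degree $i-1$, and write the rest as $\tau^i\tilde\zeta$. Then
\[ \tilde\zeta(\tau)=\int_0^1s^{i-1}(\mathcal B\tilde\zeta+\tilde\varpi)(s\tau)\,ds . \]
Near $\tau=0$, after rescaling $\tau$, this is a contraction in any $C^{l'}$ norm that the data allow. The solution extends to $|\tau|\le2\tau_0$ because the equation is linear. Each order loses a bounded number of derivatives.

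The curve $\zeta$ has residual $\OO(\eps^{M'+1})$. It satisfies $\rho=\OO(\eps)$ and, for small $\tau_0$, \eqref{eq:cross} with $K$ determined by $\lambda_1$. Near $\tau=\pm\tau_0$, its vertical distance $\Delta$ from the slow manifold obeys
\[ \eps\Delta'=(\lambda+\OO(\eps))\Delta+\OO(\eps^{M'+1}),\qquad\lambda\ne0 . \]
Comparing powers of $\eps$ gives $\Delta=\OO(\eps^{M'+1})$.

\emph{Step 2: transversality.} In the variables $(\hat\xi,\upsilon)=(\sqrt\eps\xi,\upsilon)$ and $s=\sqrt\eps\,t$, system \eqref{eq:lin} converges locally uniformly to
\[ \hat\xi'=\lambda_1s\,\hat\xi+a\cdot\upsilon,\qquad\upsilon'=d\,\hat\xi, \]
with $a,d$ evaluated at the origin. Suppose that the angle between $\mathcal T_\pm$, in these variables, tends to zero along a sequence $\eps\to0$. A subsequence gives a $k$-dimensional space of solutions of the limit system. By Lemma \ref{lem:B}(a), they satisfy $|\hat\xi|\le|\upsilon|$ for all $|s|\ge C$, so they grow at most exponentially.

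Their first components solve Hermite's equation
\[ \hat\xi''-\lambda_1s\,\hat\xi'+\lambda_1\nu\,\hat\xi=0 . \]
Integrate against the Hermite polynomials for the weight $e^{-\lambda_1s^2/2}$. Since $\nu\notin\{0,1,\dots\}$, all Hermite coefficients of $\hat\xi$ vanish, and so $\hat\xi=0$. Then $\upsilon$ is constant and $a\cdot\upsilon=0$. Such solutions form a space of dimension $k-1$, a contradiction.

In the original variables, the angle is therefore at least $\eps$. For large $M'$, Lemma \ref{lem:B}(b) gives the regular maximal canard, and Theorem \ref{thm:corr} gives the torus canards.
\end{proof}

\subsection{The Torus Bifurcation}

\begin{proof}[Proof of Theorem \ref{thm:fsn}]
Treat $\alpha$ as in Remark \ref{rem:par}. All periodic orbits near $\Gamma$ lie in $\mathcal W_\eps$, and their multipliers transverse to it are off the unit circle. Let $P$ be the return map to $\{\theta=0\}$, and let $\overline P$ be the time-$2\pi$ map of $X=(F,\eps G)/\omega$. Then $P-\overline P=\OO(\rho^N)$, with an extra factor $\eps$ in the $u$-component.

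\emph{Step 1: the periodic orbit.} We have $\overline P-\mathrm{id}=\Xi X$, where $\Xi=\int_0^{2\pi}D\exp(\theta X)\,d\theta$. After division of its $u$-component by $\eps$, this becomes $\tilde\Xi\,(F,G)/\omega$. The matrix $\tilde\Xi$ is smooth, and it is block triangular and invertible at $\eps=0$. The implicit function theorem thus gives unique fixed points $z_*$ of $P$ and $\overline z_*$ of $\overline P$. The latter is an equilibrium of $X$, so $\rho=\OO(\eps)$ there, and $z_*-\overline z_*=\OO(\eps^N)$. Write
\[ \mathsf A:=\frac1{2\pi}\log DP(z_*)=\begin{pmatrix}\ell&a^T\\\eps d&\eps e\end{pmatrix}. \]
The entries $\ell,a,d,e$ now depend on $(\alpha,\eps)$, and differ by $\OO(\eps^{N-2})$ from those of $DX(\overline z_*)$. At $(0,0)$ we have $\ell=0$ and $\partial_\alpha\ell\neq0$, and $a,d,e$ are the earlier quantities divided by $\omega$.

\emph{Step 2: imaginary eigenvalues.} Suppose that $\mathsf A$ has an eigenvalue $i\varpi$, $\varpi\in\R$, along a sequence $(\alpha,\eps)\to0$. If $\varpi/\eps$ had a finite limit point $\varpi_0$, the unit eigenvectors would accumulate at some $(\xi,\upsilon)$ with $a\cdot\upsilon=0$ and $i\varpi_0\upsilon=d\xi+e\upsilon$. This contradicts (ii). So $|\varpi|/\eps\to\infty$, and $i\varpi$ is a root of
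\[ \chi(\mu)=\mu-\ell-\eps\,a^T(\mu-\eps e)^{-1}d . \]
With $\varpi^2=\eps\varrho$, the imaginary and real parts of $\chi(i\varpi)=0$ are
\begin{equation}\label{eq:hopf}
1+a^T(\varrho+\eps e^2)^{-1}d=0,\qquad\ell=\eps\,a^Te(\varrho+\eps e^2)^{-1}d .
\end{equation}
As $\varrho/\eps\to\infty$, the first equation forces $\varrho\to-a\cdot d$. This proves (a).

If $a\cdot d<0$, the implicit function theorem solves \eqref{eq:hopf} uniquely for $(\varrho,\alpha)$ near $(-a\cdot d,0)$. It gives $\alpha_{TR}=\OO(\eps)$ and the stated multipliers. At this root, $\partial_\mu\chi\to2$ and $\partial_\alpha\chi\to-\partial_\alpha\ell\ne0$. So the pair is simple and crosses with non-zero speed. The same equations for $DX(\overline z_*)$ determine $\alpha_H$. This proves (b).

\emph{Step 3: criticality.} At $\alpha_{TR}$, the polynomial $\eps^{-k}\det(\eps x-\mathsf A)$ tends to $-(a\cdot d)\det(x-e_0)$. So the other $k-1$ eigenvalues of $\mathsf A$ have modulus comparable to $\eps$, while the critical pair has modulus comparable to $\sqrt\eps$. In particular, there is no strong resonance.

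The cubic Neimark--Sacker coefficient is a polynomial in the 3-jet of the map, the critical multiplier $\mu_0$ and its conjugate, the normalized critical eigenvectors, and the resolvents at $1$ and $\mu_0^2$ \cite[Section 5.4]{Kuz}. The relevant spectral gaps are at least $c\eps$. By Cramer's rule, these objects and their Lipschitz constants with respect to the jet are $\OO(\eps^{-p})$, with $p$ independent of $N$.

The 3-jets of $P$ and $\overline P$ at their bifurcation points differ by $\OO(\eps^{N-3})$, so the two coefficients differ by $\OO(\eps^{N-p})$. For $\overline P$, the coefficient is the first Lyapunov coefficient times a positive factor, bounded below by $c\sqrt\eps$. For large $N$, the two coefficients are therefore non-zero and have the same sign. The Neimark--Sacker theorem \cite{Kuz} then gives an invariant circle of $P$, which proves (c).
\end{proof}

\section{Discussion}\label{sec:disc}

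\subsection{Summary of Main Results}

A fold of limit cycles does not obstruct averaging at any algebraic order, whatever the number of fast variables. The obstruction is exponentially small, of size $e^{-c/\delta}$ at distance $\delta^2$ from $\PP$. This accuracy suffices to carry transverse canards and the singular Hopf bifurcation from the averaged system to the original one.

\subsection{Relation to Prior Work}

Centre manifold reduction for $n\ge3$ was proposed in \cite{Vo} and carried out for maps in \cite{JK2}. Normal forms at a single folded cycle, and the use of the adjoint solution $\psi$, are standard \cite{KGDD}. What Theorem \ref{thm:avg} adds is control along all of $\PP$, together with the phase and the factor $\eps$ in the slow remainder.

The iteration on shrinking domains in Theorem \ref{thm:exp} follows Neishtadt \cite{Nei}. Exponentially accurate normal forms near an equilibrium are due to Iooss and Lombardi \cite{IL}, and Gelfreich and Vieiro \cite{GV1,GV2} give such estimates for near-identity and tangent-to-identity maps. Our return map is not close to the identity in this sense, since its multipliers along $\PP$ differ from $1$ by amounts independent of $\delta$.

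The shift $\Delta$ is the Mather invariant of the layer return map. It is a known obstruction to embedding saddle-node families in flows \cite{IY}, related to the \'Ecalle--Voronin modulus \cite{Glu,MRR}. Theorem \ref{thm:sharp} turns it into a quantitative bound that matches Theorem \ref{thm:exp}.

For systems without a fast phase, Theorem \ref{thm:prim} belongs to classical canard theory \cite{Benoit,SW,Wech}, from which we take the use of Hermite's equation. See \cite{FS} for canards of difference equations. Pereira \cite{Per} transfers Hopf bifurcations to near-identity families of maps under a hyperbolicity condition on the remaining eigenvalues of the limiting field. At a toral FSN II with $k\ge2$, those eigenvalues tend to zero relative to the critical pair, which is why we argue directly.

\subsection{Open Problems}

We have not found the best constant $c$ in Theorem \ref{thm:exp}, and we have not treated repeated positive multipliers there. For $n\ge3$, that theorem concerns the set $\{w=0\}$, which may be larger than a centre manifold and is only approximately invariant when $w$ is present. The optimality in Theorem \ref{thm:sharp} refers to estimates that are uniform on the tube and in $\eps\geq0$. It does not exclude a smaller error along an individual canard.

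Theorem \ref{thm:corr} covers a secondary canard whenever it is regular, but we have verified regularity only for the primary ones. At a tangency of the slow manifolds, the small phase-dependent remainder may decide whether a torus canard exists. Our results do not describe these bifurcations, nor the torus doubling that \cite{Vo} conjectures to accompany them.

\end{document}
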